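# A short proof for the location of maximum-degree vertices in weighted recursive graphs with bounded random weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lodewijks proved that in a weighted recursive graph with i.i.d. bounded vertex-weights, the vertices of maximum degree almost surely have labels $n^{\mu+o(1)}$ for an explicit exponent $\mu$. We give a short, self-contained proof. A supermartingale bounds every degree in terms of its label, at all times at once. A balls-into-bins comparison gives the matching lower bound on the maximum degree. The exponent then follows from the slope of a tangent line to the logarithm. The growth rate of the maximum degree, which the original proof takes from earlier work, is proved along the way. The argument also covers near-maximum degrees, random out-degrees and stationary ergodic weights.

## 1. Introduction

In the weighted recursive graph (WRG), vertices arrive one at a time, each carrying a positive weight. Every new vertex sends $m$ edges to earlier vertices, chosen independently and in proportion to their weights. The tree case $m=1$ goes back to Borovkov and Vatutin [4], and with equal weights it is the random recursive tree. We consider i.i.d. bounded weights and ask when the vertex that currently has the largest degree arrived.

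For equal weights, Devroye and Lu [5] found the almost sure growth rate of the maximum degree. Banerjee and Bhamidi [2] showed that in the random recursive tree the label $I_n$ of the oldest maximiser satisfies $\log I_n/\log n\to 1-1/(2\log 2)$ in probability. Finer distributional results for equal weights have been obtained from Kingman's coalescent, by Addario-Berry and Eslava [1] for trees and recently by Engel and Lodewijks [7] for directed acyclic graphs.

For i.i.d. copies of a weight $W$ with essential supremum one, set

$$
\theta:=1+\frac{\mathbb E[W]}{m},\qquad \mu:=1-\frac{\theta-1}{\theta\log\theta}. \tag{1.1}
$$

Lodewijks and Ortgiese [11] proved that the maximum degree is almost surely $(1+o(1))\log_\theta n$, and conjectured that $\log I_n/\log n\to\mu$ almost surely. Their degree asymptotics were refined for trees by Eslava, Lodewijks and Ortgiese [8]. The conjecture was proved by Lodewijks [10, Theorem 2.3].

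Here we give a simpler proof of Lodewijks's theorem. It uses no earlier result about recursive graphs.

**Notation.** We write $[n]:=\{1,\dots,n\}$ and $\log_\theta x:=\log x/\log\theta$. Probability and expectation given all the weights are denoted by $\mathbb P_W$ and $\mathbb E_W$. Asymptotic notation refers to $n\to\infty$. Error terms may depend on fixed parameters, on the weights and, in almost sure statements, on the outcome.

## 2. Definitions and main results

**Definition 2.1** (Weighted recursive graph). Fix $m\in\mathbb N$. Let $W_1,W_2,\dots$ be i.i.d. copies of a bounded, strictly positive random variable $W$, and put $S_n:=W_1+\dots+W_n$. The graph $\mathcal G_1$ is the single vertex $1$. To obtain $\mathcal G_{n+1}$ from $\mathcal G_n$, add the vertex $n+1$ with $m$ outgoing edges. Given the weights, each of these edges ends at $i\in[n]$ with probability $W_i/S_n$, independently of all other edges.

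**Remark 2.2.** Only ratios of weights matter, so nothing is lost by scaling $W$ to have essential supremum one.

Let $\mathcal Z_n(i)$ be the in-degree of vertex $i$ in $\mathcal G_n$, and let

$$
\Delta_n:=\max_{i\in[n]}\mathcal Z_n(i),\qquad I_n:=\min\{i\in[n]:\mathcal Z_n(i)=\Delta_n\}.
$$

**Theorem 2.3** (Size and location of the maximum degree). *Consider the WRG of Definition 2.1, where $W$ has essential supremum one, and let $\theta,\mu$ be as in (1.1). Almost surely, both of the following hold.*

*(a) $\Delta_n/\log_\theta n\to1$.*

*(b) Every sequence of vertices $i_n\in[n]$ with $\mathcal Z_n(i_n)\ge(1-o(1))\log_\theta n$ satisfies $\log i_n/\log n\to\mu$.*

*In particular,*

$$
\frac{\log I_n}{\log n}\xrightarrow{\ a.s.\ }\mu .
$$

**Remark 2.4.** (i) The last assertion is [10, Theorem 2.3], and part (a) is the result of [11] mentioned above. Part (b) covers all vertices of maximum or near-maximum degree, as in [10, Remark 2.4(i)].

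(ii) The version with random out-degree, stated in [10, Remark 2.4(ii)], is proved in Section 6.

**Discussion, open problems and outline of the paper**

The proof in [10] optimises a Chernoff bound separately for each vertex and sums the results over three ranges of labels. It compares the main sum with an integral, analyses that integral using two branches of the Lambert function, and repeats the estimates along a dyadic subsequence. It also takes part (a) from [11]. The proof there follows [5], and uses negative dependence of the degrees, a Poisson coupling for each degree and a gamma integral over the labels.

Two observations replace these steps. First, no rate function has to be computed. If the Chernoff parameter is left free, the bound on a degree is linear in the logarithm of the label, and one differentiation identifies $\mu$. Second, the edges that enter $[a]$ from later vertices have i.i.d. endpoints, whenever they are created. Replacing their total number by a Poisson variable therefore removes the dependence between the degrees and makes their laws explicit in a single step.

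The tools themselves are classical. The exponential moment estimate is the one behind the Chernoff bounds of [10, 11], and comparison with Poisson variables already appears in [11], following [5]. Summing exponential supermartingales to control a maximum is modelled on the additive martingale of Kingman [9] and Biggins [3]. Identifying a limit by differentiating in the exponential parameter is familiar from large deviations [6]. Poissonisation is the usual way to bound the maximum load of balls in bins [12, Chapter 5].

We do not treat the separate distributional limit theorems of [10], which concern $m=1$ under further assumptions on $W$. We leave open whether the present approach can be sharpened to give those results for all $m$.

Section 3 explains the idea and records what we need about the weights. Section 4 deduces Theorem 2.3 from two propositions, which are proved in Section 5. Section 6 contains the extensions.

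## 3. Heuristic ideas and preliminary results

### 3.1. Heuristic ideas

This subsection is motivation only. A vertex with label $n^x$ and weight close to one has a degree $Z$ that is roughly Poisson with mean $(1-x)\log n/(\theta-1)$. For $s>1$, the mean of $s^Z$ is thus about $n^{(1-x)(s-1)/(\theta-1)}$. Among $n^x$ such vertices, none should exceed this mean by a factor much larger than $n^x$. One of them can therefore have degree $\log_\theta n$ only if

$$
\log_\theta s\le x+(1-x)\frac{s-1}{\theta-1}\qquad\text{for all }s>1 .
$$

As functions of $s$, the curve on the left and the line on the right both pass through $(\theta,1)$. The line must then be the tangent at that point, which determines $x$.

### 3.2. Preliminaries

Since $\log\theta>1-1/\theta>0$, we have $0<\mu<1$. Define

$$
H_n:=m\sum_{j=1}^{n-1}\frac1{S_j}.
$$

The strong law of large numbers gives $S_j/j\to m(\theta-1)$ almost surely. It also shows that, for every rational $w\in(0,1)$, the proportion of weights that are at least $w$ tends to $\mathbb P(W\ge w)>0$. Hence almost every weight sequence takes values in $(0,1]$ and satisfies

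$$
\frac{H_n}{\log n}\to\frac1{\theta-1},\qquad |\{i\in[n]:W_i\ge w\}|=n^{1+o(1)}\quad\text{for all }w\in(0,1). \tag{3.1}
$$

From now on we fix such a sequence. By Fubini's theorem it suffices to prove Theorem 2.3 under $\mathbb P_W$.

By (3.1), for each $\varepsilon>0$ there is a constant $C_\varepsilon$ such that $|H_i-\log i/(\theta-1)|\le C_\varepsilon+\varepsilon\log i$ for all $i$. Consequently,

$$
H_n-H_i=\frac{\log(n/i)}{\theta-1}+o(\log n)\qquad\text{uniformly in }i\in[n]. \tag{3.2}
$$

Besides Stirling's formula and the Borel–Cantelli lemma, we use two textbook facts.

* *Supermartingale convergence* [13, Chapter 11]. A non-negative supermartingale converges almost surely to a finite limit. In particular, its supremum is almost surely finite.
* *Poisson splitting.* If a Poisson number of balls, with mean $\lambda$, are placed independently in bins with probabilities $q_1,\dots,q_a$, then the loads are independent Poisson variables with means $\lambda q_1,\dots,\lambda q_a$.

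## 4. Location of the maximum degree vertices

The theorem follows from two bounds.

**Proposition 4.1** (Upper bound for all degrees). *Fix $s>1$. Then $\mathbb P_W$-almost surely, uniformly in $i\in[n]$,*

$$
\mathcal Z_n(i)\log s\le\log i+\frac{s-1}{\theta-1}\log\frac ni+o(\log n). \tag{4.1}
$$

**Proposition 4.2** (Lower bound for the maximum degree). *$\mathbb P_W$-almost surely, $\liminf_{n\to\infty}\Delta_n/\log_\theta n\ge1$.*

*Proof of Theorem 2.3 subject to Propositions 4.1 and 4.2.* We work on the event of probability one on which Proposition 4.2 holds and (4.1) holds for $s=\theta$ and for every rational $s>1$. For $s=\theta$, the right-hand side of (4.1) is $(1+o(1))\log n$. Together with Proposition 4.2, this proves (a).

Let $(i_n)$ be as in (b), and let $x\in[0,1]$ be a limit point of $\log i_n/\log n$. Put $i=i_n$ in (4.1), divide by $\log n$ and pass to the limit along the corresponding subsequence. This gives

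$$
\frac{\log s}{\log\theta}\le x+(1-x)\frac{s-1}{\theta-1}
$$

for all rational $s>1$, and by continuity for all $s>1$. Both sides equal one at the interior point $s=\theta$, so their derivatives agree there:

$$
\frac1{\theta\log\theta}=\frac{1-x}{\theta-1}.
$$

Thus $x=\mu$, which proves (b). By (a), we may take $i_n=I_n$. ∎

## 5. Proof of intermediate results

*Proof of Proposition 4.1.* For $i,n\in\mathbb N$, let $M_n(i):=1$ if $n<i$, and

$$
M_n(i):=s^{\mathcal Z_n(i)}\,\mathrm e^{-(s-1)(H_n-H_i)}\qquad\text{if }n\ge i .
$$

Note that $M_i(i)=1$. For $n\ge i$, the increment $\mathcal Z_{n+1}(i)-\mathcal Z_n(i)$ is binomial with parameters $m$ and $W_i/S_n$, and is independent of $\mathcal G_1,\dots,\mathcal G_n$. As $W_i\le1$,

$$
\mathbb E_W\big[s^{\mathcal Z_{n+1}(i)-\mathcal Z_n(i)}\big]=\Big(1+(s-1)\frac{W_i}{S_n}\Big)^m\le \mathrm e^{(s-1)(H_{n+1}-H_n)} .
$$

So each $(M_n(i))_{n\ge1}$ is a non-negative supermartingale, started at one, in the filtration of the graph process. Since $\sum_i 1/(i\log^2(i+1))<\infty$, the sum

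$$
X_n:=\sum_{i=1}^\infty\frac{M_n(i)}{i\log^2(i+1)}
$$

is also a non-negative supermartingale. Hence $C:=\sup_nX_n$ is almost surely finite, and

$$
M_n(i)\le C\,i\log^2(n+1)\qquad\text{for all }n\in\mathbb N\text{ and }i\in[n].
$$

Taking logarithms and using (3.2) gives (4.1). ∎

*Proof of Proposition 4.2.* Fix $w\in(0,1)$. For large $n$, set

$$
a:=\lceil n^\mu\rceil,\qquad d:=\lfloor w^4\log_\theta n\rfloor,\qquad h:=H_n-H_a .
$$

By (3.2) and the definition of $\mu$, we have $h=(1+o(1))\,\theta^{-1}\log_\theta n$. Call a vertex $i\in[a]$ *heavy* if $W_i\ge w$. By (3.1), there are $K=n^{\mu+o(1)}$ heavy vertices.

For $a\le j<n$, an edge leaving vertex $j+1$ ends in $[a]$ with probability $S_a/S_j$. Given that it does, it ends at $i\in[a]$ with probability $W_i/S_a$, which does not depend on $j$. We may therefore generate the edges from $\{a+1,\dots,n\}$ to $[a]$ in two stages.

1. Decide which edges end in $[a]$. Their number $R$ is a sum of independent Bernoulli variables, with mean $r:=S_ah$. As $wK\le S_a\le a$, we have $r=n^{\mu+o(1)}$.
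2. Give these edges the endpoints $U_1,\dots,U_R$, where $U_1,U_2,\dots$ are i.i.d. with law $(W_i/S_a)_{i\in[a]}$ and independent of the first stage.

Let $N$ be a Poisson variable with mean $w^2r$, independent of both stages, and put

$$
Y_i:=|\{k\le N:U_k=i\}|,\qquad i\in[a].
$$

By Poisson splitting, the $Y_i$ are independent Poisson variables with means $w^2W_ih$. If $N\le R$, then $\mathcal Z_n(i)\ge Y_i$ for all $i\in[a]$. By Markov's inequality,

$$
\mathbb P_W(N>R)\le\mathbb E_W[w^{R}]\,\mathbb E_W[w^{-N}]\le \mathrm e^{-(1-w)r}\,\mathrm e^{w(1-w)r}=\mathrm e^{-(1-w)^2r}. \tag{5.1}
$$

For large $n$ and every heavy $i$, the mean of $Y_i$ is at least $w^3h\ge d/\theta$. Poisson laws increase stochastically with their mean, so

$$
\mathbb P_W(Y_i\ge d)\ge p:=\mathrm e^{-d/\theta}\frac{(d/\theta)^d}{d!}=\mathrm e^{-d(\log\theta-1+1/\theta)+o(d)}=n^{-\mu w^4+o(1)}. \tag{5.2}
$$

Here we used Stirling's formula and the identity $\log\theta-1+1/\theta=\mu\log\theta$.

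If $\Delta_n<d$, then either $N>R$, or $Y_i<d$ for every heavy $i$. Therefore

$$
\mathbb P_W(\Delta_n<d)\le \mathrm e^{-(1-w)^2r}+\mathrm e^{-Kp}.
$$

This is summable in $n$, because $r=n^{\mu+o(1)}$ and $Kp=n^{\mu(1-w^4)+o(1)}$. By the Borel–Cantelli lemma, $\liminf_n\Delta_n/\log_\theta n\ge w^4$ almost surely. Letting $w\uparrow1$ along a sequence proves the proposition. ∎

This completes the proof of Theorem 2.3.

## 6. Extended results for other weights and random out-degree

Sections 4 and 5 use nothing about the weights except that they lie in $(0,1]$ and satisfy (3.1). We have thus proved the following as well.

**Corollary 6.1** (General weights). *The conclusions of Theorem 2.3 hold for every deterministic sequence of weights in $(0,1]$ that satisfies (3.1) for some $\theta>1$, with $\mu=1-(\theta-1)/(\theta\log\theta)$.*

By the ergodic theorem, this applies to almost every realisation of a stationary ergodic sequence of positive weights with essential supremum one, with $\theta=1+\mathbb E[W_1]/m$.

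In the model with *random out-degree*, vertex $n+1$ sends an edge to each $i\in[n]$ with probability $W_i/S_n$, and all these choices are independent given the weights.

**Corollary 6.2** (Random out-degree). *Theorem 2.3 holds for this model, with $m=1$ in (1.1).*

*Proof.* Under $\mathbb P_W$, the increment $\mathcal Z_{n+1}(i)-\mathcal Z_n(i)$ is still Bernoulli with parameter $W_i/S_n$ and independent of the past. The proof of Proposition 4.1 is therefore unchanged.

The degrees $\mathcal Z_n(i)$, $i\in[n]$, are now independent, and each has the same law as in Definition 2.1 with $m=1$. By (5.1) and (5.2), for large $n$ every heavy vertex $i$ satisfies

$$
\mathbb P_W(\mathcal Z_n(i)\ge d)\ge p-\mathrm e^{-(1-w)^2r}\ge p/2 .
$$

Hence $\mathbb P_W(\Delta_n<d)\le\mathrm e^{-Kp/2}$, which is summable, and Proposition 4.2 follows as before. The argument in Section 4 uses only these two propositions. ∎
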